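\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Algebraic quadrature domains in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study quadrature domains in $\R^n$, $n \geq 3$ odd, whose boundary is smooth and algebraic. We prove that the distance to each node is a rational function on the boundary. The same condition is necessary and sufficient for an algebraic hypersurface to carry a rational layer with the exterior potential of a point source. It follows that $N$ nodes in general position force the boundary to have degree at least $2^{N-1}$, whereas in the plane the degree is $2N$. It also follows that the domain is a ball if the complexified boundary is a normal projective variety. Whether it is always a ball is left open.
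\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

This paper is about the equations that can define the boundary of a quadrature domain in a space of odd dimension. We find an arithmetic condition that each node imposes on an algebraic boundary. We then use it to determine the form of the defining polynomial and to bound its degree from below.

Throughout, $\Omega \subset \R^n$ is a bounded domain whose boundary $M$ is a connected nonsingular real-analytic hypersurface. It is a \emph{quadrature domain} if there are distinct points $a_1,\ldots,a_N \in \Omega$ and polynomials $p_j$ such that
\begin{equation} \label{eq:quad}
\int_\Omega h \, dy = \sum_{j=1}^N \bigl(p_j(\partial)h\bigr)(a_j)
\end{equation}
for all $h$ harmonic near $\overline{\Omega}$. Terms in which $p_j(\partial)$ is a multiple of the Laplacian are discarded, and the remaining $a_j$ are the \emph{nodes}. We call $\Omega$ \emph{algebraic} if a nonzero polynomial vanishes on $M$. In that case the Zariski closure $Z \subset \C^n$ of $M$ is the zero set of an irreducible real polynomial $P$.

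In the plane, Aharonov and Shapiro~\cite{AS} proved that every quadrature domain is algebraic. Gustafsson~\cite{Gustafsson} showed that $P$ has degree $2N$ when there are $N$ simple nodes. It is an old question how much of this theory survives in higher dimensions; see Shapiro's book~\cite{Shapiro}. Quadrature domains exist in abundance in every dimension~\cite{Sakai}. In $\R^4$, Karp~\cite{Karp} constructed algebraic examples, and Eremenko and Lundberg~\cite{EL} constructed nonalgebraic ones. In odd dimensions $n \geq 3$ the only algebraic example that we know of is the ball.

Our first theorem gives an obstruction that is specific to odd dimensions. It assumes no symmetry, and it allows nodes of any order and arbitrary singularities of $Z$, including at infinity.

\begin{thm} \label{thm:main}
Let $n \geq 3$ be odd, let $\Omega \subset \R^n$ be an algebraic quadrature domain, and let $a$ be a node. Then the distance to $a$ is a rational function on $M$. That is, there are real polynomials $F_1$, $F_2$, with $F_2$ not identically zero on $M$, such that
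\[
F_2(x) \abs{x-a} = F_1(x) \qquad \text{for all } x \in M .
\]
\end{thm}

The proof starts from the Newton potential of $\Omega$. Its derivatives are periods of a family of twisted homology groups of $Z$. This description is due to Vassiliev~\cite{Vassiliev}, who used Picard--Lefschetz theory to study the potentials of generic algebraic layers. Here $Z$ cannot be assumed generic, so we do not try to compute the monodromy. We only ask whether one character, that of $\abs{x-a}$, occurs in it. By Deligne's theorems such a character comes from a cohomology class on the total space of the family. We compute the relevant cohomology group by projecting the total space onto its other factor.

The argument applies to any layer on $M$ with rational density, and in that setting the condition is also sufficient; see Corollary~\ref{cor:iff}.

Several nodes together restrict $P$ severely. We say that points of $\R^n$ are \emph{in general position} if no three lie on a line and no four lie on a circle.

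\begin{thm} \label{thm:degree}
Let $n \geq 3$ be odd and let $\Omega \subset \R^n$ be an algebraic quadrature domain. Suppose that $a_1,\ldots,a_N$ are some of its nodes and are in general position. Then there are a real polynomial $G$ and a constant $c \neq 0$ such that
\begin{equation} \label{eq:norm}
P(x) = c \prod_{\epsilon \in \{\pm 1\}^N} G\bigl(x, \epsilon_1 \abs{x-a_1}, \ldots, \epsilon_N \abs{x-a_N}\bigr) .
\end{equation}
Moreover,
\[
\deg P \geq 2^{N-1} .
\]
\end{thm}

So even for algebraic domains, Gustafsson's theorem has no analogue with a degree that is polynomial in the number of nodes in general position, unless such domains fail to exist for large $N$. For one class of boundaries we can rule them out altogether.

\begin{cor} \label{cor:normal}
Let $n \geq 3$ be odd and let $\Omega \subset \R^n$ be an algebraic quadrature domain. If the closure of $Z$ in $\bP^n$ is nonsingular in codimension one, then $\Omega$ is a ball.
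\end{cor}

These results fall short of a classification. We do not prove that every algebraic quadrature domain in odd dimension is a ball, and we do not construct one that is not. Example~\ref{ex:multi} shows that a proof would have to use more about Lebesgue measure than we use here.

The paper is organized as follows. In \S~\ref{sec:basic} we fix notation and define rational layers. In \S~\ref{sec:cones} we set up the family and prove the two cohomological lemmas that we need. In \S~\ref{sec:mono} we prove Theorem~\ref{thm:main} and its version for layers. In \S~\ref{sec:eq} we prove Theorem~\ref{thm:degree}. Finally, \S~\ref{sec:normal} contains the proof of Corollary~\ref{cor:normal} and two examples.

\section{Basic properties} \label{sec:basic}

From now on $n \geq 3$ is odd and $M$ is algebraic. For $x,y \in \C^n$ we write $x \cdot y = \sum x_i y_i$ and
\[
\rho_x(y) = (y-x)\cdot(y-x) .
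\]
For distinct points $x$ these are distinct irreducible polynomials.

We compactify $\C^n$ conformally. On $\C^{n+2}$ consider the bilinear form
\[
\ip{(x,s,t)}{(y,s',t')} = st' + s't - 2\, x \cdot y ,
\]
and let $Q \subset \bP^{n+1}$ be the quadric $\ip{X}{X} = 0$. For $X \in Q$ the \emph{cone} of $X$ is
\[
C_X = \{ Y \in Q \mid \ip{X}{Y} = 0 \} .
\]
Put $I = (0,1,0)$. The map $x \mapsto X = (x, x\cdot x, 1)$ identifies $\C^n$ with $Q \setminus C_I$, and under it $\ip{X}{Y} = \rho_x(y)$. We use capital letters for the images of points under this map. The real form of $\ip{\cdot}{\cdot}$ is Lorentzian, and the orthogonal group acts transitively on $Q$.

Let $Z^\nu \to Z$ be the normalization. At each point of $M$, the complexification of $M$ is a nonsingular local branch of $Z$. Hence $M$ lifts to the nonsingular part of $Z^\nu$, and we identify it with its lift.

\begin{lemma} \label{lem:square}
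Let $a \in \R^n \setminus M$. The function $\abs{x-a}$ is rational on $M$ if and only if $\rho_a$ is a square in the field $\C(Z)$. In that case $\abs{x-a}$ extends to a regular function on $Z^\nu$.
\end{lemma}

\begin{proof}
One direction follows because $M$ is Zariski dense in $Z$. Conversely, let $r^2 = \rho_a$. Then $r$ is integral over the coordinate ring of $Z$, so it is regular on $Z^\nu$. Since $M$ is connected and $a \notin M$, we may choose the sign so that $r = \abs{x-a}$ on $M$. Write $r = F_1/F_2$ and take real or imaginary parts in $F_2 r = F_1$.
\end{proof}

Let $\omega_i$ be the wedge product of all the $dy_l$ with $l \neq i$.

\begin{defn}
A \emph{rational layer potential} on $M$ is a finite sum
\begin{equation} \label{eq:layer}
u(x) = \sum_{\beta,i} \partial_x^\beta \int_M \abs{x-y}^{2-n} f_{\beta i}(y) \, \omega_i , \qquad x \in \R^n \setminus \overline{\Omega},
\end{equation}
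where the densities $f_{\beta i}$ are rational functions on $Z^\nu$ that are regular at each point of $M$. A \emph{multipole} at $a \in \Omega$ is a function $p(\partial) \abs{x-a}^{2-n}$, with $p$ a polynomial, that does not vanish identically for $x \neq a$.
\end{defn}

Taking Fourier transforms shows that $p(\partial)\abs{x-a}^{2-n}$ vanishes for $x \neq a$ exactly when $p(\partial)$ is a multiple of the Laplacian. Since $n$ is odd, every multipole at $a$ has the form $R(x) \abs{x-a}$, where $R \neq 0$ is a rational function with poles only on $\{\rho_a = 0\}$.

\begin{prop} \label{prop:qd}
If $\Omega$ is a quadrature domain with nodes $a_1,\ldots,a_N$, then
\[
\int_M \abs{x-y}^{2-n} \, \omega_1 = \sum_{j=1}^N h_j(x) , \qquad x \notin \overline{\Omega},
\]
where $h_j$ is a multipole at $a_j$.
\end{prop}

\begin{proof}
By Stokes' theorem the left side is $-\partial_{x_1} \int_\Omega \abs{x-y}^{2-n} dy$. By \eqref{eq:quad} the last integral is a sum of multipoles, one at each node. A multipole tends to zero at infinity, so its derivative in $x_1$ is not identically zero and is again a multipole.
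\end{proof}

\section{Cohomology of complements of cones} \label{sec:cones}

All cohomology has complex coefficients. For a nowhere vanishing regular function $g$, let $\sK(g)$ be the rank one local system spanned by the branches of $\sqrt{g}$. It is self-dual. On a nonsingular irreducible variety it is trivial exactly when $g$ is a square.

Fix $a \in \Omega$, and fix a proper closed algebraic subset $\Sigma \subset Z^\nu$ that contains no point of $M$ and no point lying over $a$. In the application $\Sigma$ is the polar set of the densities.

By Hironaka's theorem there are a nonsingular projective variety $\widehat{S}$ and a morphism $\pi \colon \widehat{S} \to Q$, birational onto the closure of $Z$, with the following properties. The preimage $S \subset \widehat{S}$ of $Z^\nu \setminus \Sigma$ is the complement of a simple normal crossing divisor $D$, and $S \to Z^\nu \setminus \Sigma$ is an isomorphism over the nonsingular part. Thus $M \subset S$. The set
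\[
E = \pi^{-1}(a)
\]
may be empty, and it is disjoint from both $D$ and $M$.

The divisor $\pi^* C_I$ is supported on $D$. Write $D = D' \cup D''$, where $D'$ consists of the components that have odd multiplicity in $\pi^* C_I$ and $D''$ consists of the others. Put $S' = \widehat{S} \setminus D'$. By a \emph{stratum} we mean either $S'$ itself or a set $\overline{W} \setminus D'$, where $\overline{W}$ is a connected component of an intersection of components of $D''$. Every stratum other than $S'$ has dimension less than $n-1$ and is disjoint from $E$.

On $Q \times \widehat{S}$ consider the rational function
\[
\Phi(X,y) = \frac{\ip{X}{\pi(y)}}{\ip{X}{A} \, \ip{I}{\pi(y)}} .
\]
In affine coordinates it equals $\rho_x(y)/\rho_a(x)$. Its order along each component of $Q \times D''$ is even. Hence $\sK(\Phi)$ extends to a local system $\sL$ on
\[
\sT_{S'} = \bigl\{ (X,y) \in (Q \setminus C_A) \times S' \bigm| \ip{X}{\pi(y)} \neq 0 \bigr\} .
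\]
For a locally closed $W \subset S'$, let $\sT_W$ be the part of $\sT_{S'}$ where $y \in W$, and let $W_x = W \setminus \pi^{-1}(C_X)$ be its fiber over $x$.

If $X \neq Y$, then $C_Y$ is nonsingular at $X$. So over $Q \setminus \pi(\widehat{S})$ the hypersurface $\ip{X}{\pi(y)} = 0$ projects submersively to $\widehat{S}$. By generic smoothness there is a dense Zariski open set $\sU \subset \C^n \setminus C_A$ over which this hypersurface, together with $\sU \times D$, is a relative simple normal crossing divisor. The groups $H^p(S_x,\sL)$ and $H^p(W_x,\sL)$, for $W$ a stratum, therefore form local systems on $\sU$. We view them as representations of $\pi_1(\sU,x)$. Shrinking $\sU$ changes neither their invariants nor their composition factors, and we shrink it freely.

We use the following theorem from \cite[4.1.1 and 4.2.6]{Deligne}.

\begin{thm}[Deligne] \label{thm:deligne}
Let $f \colon V \to B$ be a morphism of nonsingular projective varieties that is smooth over a dense Zariski open set $\sU \subset B$, and let $x \in \sU$. Then $H^m(f^{-1}(x))$ is a semisimple representation of $\pi_1(\sU,x)$, and every invariant class is the restriction of a class in $H^m(V)$.
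\end{thm}

\begin{lemma} \label{lem:extend}
Let $W$ be a stratum. The representation $H^m(W_x,\sL)$ is semisimple, and every invariant class in it is the restriction of a class in $H^m(\sT_W,\sL)$.
\end{lemma}

\begin{proof}
The variety $W_x$ is the complement of a simple normal crossing divisor in the closure of $W$. The monodromy of $\sL$ around each component of this divisor is $-1$. Hence the local cohomology of $\sL$ vanishes at every boundary point, and
\begin{equation} \label{eq:clean}
H^m_c(W_x,\sL) \longrightarrow H^m(W_x,\sL)
\end{equation}
is an isomorphism.

Let $\widetilde{\sT} \to \sT_W$ be the unramified double cover defined by $\sL$. The cohomology of $\sL$ is the anti-invariant part of the cohomology of this cover. Choose a nonsingular projective compactification $V$ of $\widetilde{\sT}$ to which the projection to $Q$ extends, and shrink $\sU$ so that $V$ is smooth over it. The composition
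\[
H^m_c(\widetilde{\sT}_x) \to H^m(V_x) \to H^m(\widetilde{\sT}_x) \to H^m(W_x,\sL)
\]
is onto by \eqref{eq:clean}. So $H^m(W_x,\sL)$ is a quotient of the semisimple representation $H^m(V_x)$, and it is itself semisimple.

An invariant class in the quotient lifts to an invariant class in $H^m(V_x)$, and then to $H^m(V)$ by Theorem~\ref{thm:deligne}. Restrict this class to $\widetilde{\sT}$ and take its anti-invariant part.
\end{proof}

We now study $\sT_W$ through its projection to $W$. The next lemma is where the parity of $n$ enters the computation.

\begin{lemma} \label{lem:cone}
Let $q(z) = z \cdot z$. The group $H^k_c\bigl(\C^n \setminus \{q=0\}, \sK(q)\bigr)$ is one-dimensional for $k = n$ and $k=n+1$, and zero otherwise.
\end{lemma}

\begin{proof}
The map $q$ is a fiber bundle over $\C^*$. Its fiber retracts onto the sphere $S^{n-1}$, and its monodromy is $z \mapsto -z$. This acts by $1$ on $H^0$ and by $(-1)^n = -1$ on $H^{n-1}$. After tensoring with $\sK(q)$, the first local system on $\C^*$ is acyclic and the second is trivial. So the ordinary cohomology is one-dimensional in degrees $n-1$ and $n$ and zero otherwise. Now apply Poincar\'e duality.
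\end{proof}

\begin{lemma} \label{lem:vanish}
\begin{enumerate}[(i)]
\item If $W \neq S'$ is a stratum of dimension $m$, then $H^m(\sT_W,\sL) = 0$.
\item If $\rho_a$ is not a square in $\C(Z)$, then $H^{n-1}(\sT_{S' \setminus E},\sL) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (ii) put $W = S' \setminus E$ and $m = n-1$. In both cases $\pi(y) \neq A$ for $y \in W$, and $\sT_W$ is nonsingular of dimension $n+m$. By Poincar\'e duality we must show that $H_c^{2n+m}(\sT_W,\sL) = 0$.

Let $\varpi \colon \sT_W \to W$ be the projection. The stalks of $R^k \varpi_! \sL$ are the compactly supported cohomology groups of the fibers. To describe the fibers, apply an orthogonal transformation taking $A$ to $I$. It identifies $Q \setminus C_A$ with $\C^n$, with coordinate $z$. Suppose it takes $Y = \pi(y)$ to $(b,s,t)$, so that $t = \ip{A}{Y}$. Then
\[
\frac{\ip{X}{Y}}{\ip{X}{A}} = t \, z \cdot z - 2\, b \cdot z + s , \qquad st = b \cdot b .
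\]
If $t = 0$, then $b \neq 0$ because $Y \neq A$. The fiber is then the complement of a hyperplane, with monodromy $-1$ around it, and all its cohomology vanishes. If $t \neq 0$, the right side equals $t \, q(z - b/t)$, and Lemma~\ref{lem:cone} applies. In particular $R^k \varpi_! \sL = 0$ for $k > n+1$.

The terms $H_c^i(W, R^k \varpi_! \sL)$ of the Leray spectral sequence thus vanish unless $i \leq 2m$ and $k \leq n+1$. If $m < n-1$, then $2m+n+1 < 2n+m$, which proves (i).

If $m = n-1$, the only term of total degree $2n+m$ that can be nonzero is
\[
H_c^{2m}(W, R^{n+1} \varpi_! \sL) .
\]
This top degree group does not change when $W$ is replaced by a dense Zariski open subset. So we may assume that $W \subset S$ and that $\rho_a \neq 0$ on $W$. Then
\[
\Phi = \frac{\ip{A}{Y}}{\ip{I}{Y}} \, q(z - b/t) = \rho_a(y) \, q(z-b/t) .
\]
The translation by $b/t$ trivializes the family, and we obtain $R^{n+1} \varpi_! \sL \cong \sK(\rho_a)$. Hence the term is dual to $H^0(W,\sK(\rho_a))$, which is zero because $\rho_a$ is not a square.
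\end{proof}

\section{Monodromy of potentials} \label{sec:mono}

Take a real point $x_0 \in \sU$ outside $\overline{\Omega}$. The function $\Phi(X_0,\cdot)$ is positive on $M$. Its positive square root makes $M$ a twisted cycle, with a class
\[
\mu \in H_{n-1}(S_{x_0},\sL) .
\]
Let $\sM$ be the representation of $\pi_1(\sU,x_0)$ generated by $\mu$.

\begin{lemma} \label{lem:factor}
If $\rho_a$ is not a square in $\C(Z)$, then the trivial representation is not a composition factor of $\sM$.
\end{lemma}

\begin{proof}
Consider the equivariant map
\[
\iota \colon H_{n-1}(S_{x_0},\sL) \to H_{n-1}(S'_{x_0},\sL) .
\]
We treat its kernel and the image of $\sM$ separately.

The variety $S_{x_0}$ is the complement of the normal crossing divisor $D''$ in $S'_{x_0}$. The Leray spectral sequence of this inclusion has terms
\[
E_2^{p,k} = \bigoplus_{\operatorname{codim} W = k} H^p(W_{x_0},\sL) ,
\]
summed over strata, and converges to $H^{p+k}(S_{x_0},\sL)$. It is compatible with monodromy. The dual of $\ker \iota$ therefore has a filtration whose graded pieces are subquotients of sums of the groups $H^{\dim W}(W_{x_0},\sL)$ with $W \neq S'$. By Lemma~\ref{lem:extend} and Lemma~\ref{lem:vanish}(i), these groups are semisimple and have no nonzero invariants. So $\ker \iota$ has no trivial composition factor.

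By Lemma~\ref{lem:extend}, the target of $\iota$ is semisimple. Suppose that $\iota(\sM)$ had a trivial composition factor. Then some invariant class $\gamma \in H^{n-1}(S'_{x_0},\sL)$ would be nonzero on $\iota(\sM)$. Being invariant, it would be nonzero on the generator $\iota(\mu)$.

But $\gamma$ extends to $\sT_{S'}$ by Lemma~\ref{lem:extend}, and the extension vanishes on $\sT_{S' \setminus E}$ by Lemma~\ref{lem:vanish}(ii). So $\gamma$ vanishes on $S'_{x_0} \setminus E$. This set contains $M$, and we have a contradiction.
\end{proof}

We can now prove Theorem~\ref{thm:main} in a more general form.

\begin{thm} \label{thm:layer}
Let $a_1,\ldots,a_N \in \Omega$ be distinct, and let $h_j$ be a multipole at $a_j$. Suppose that $u = h_1 + \cdots + h_N$ is a rational layer potential on $M$ whose densities are regular at the points of $Z^\nu$ lying over $a_1$. Then $\abs{x-a_1}$ is rational on $M$.
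\end{thm}

\begin{proof}
Put $a = a_1$, and let $\Sigma$ be the set where some density is not regular. Shrink $\sU$ so that no $\rho_{a_j}$ vanishes on it.

Differentiate under the integral sign in \eqref{eq:layer}. Since $n$ is odd, for real $x$ near $x_0$ we get
\[
v(x) := \frac{u(x)}{\abs{x-a}} = \int_M \sqrt{\Phi(X,y)} \; \eta_x .
\]
Here $\eta_x$ is a regular $(n-1)$-form on $S_x$ that depends holomorphically on $x \in \sU$. It is closed, since it has top degree. Integrating $\sqrt{\Phi}\,\eta_x$ over the flat continuation of a class in $H_{n-1}(S_{x_0},\sL)$ gives a germ of a holomorphic function at $x_0$. This linear map takes monodromy to analytic continuation, and it takes $\mu$ to $v$. So the span of the branches of $v$ is a quotient of $\sM$.

On the other hand, $h_j = R_j \abs{x-a_j}$ with $R_j \neq 0$ rational. Therefore
\[
v = R_1 + \sum_{j=2}^N R_j \sqrt{\rho_{a_j}/\rho_{a_1}} .
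\]
The summands transform by distinct characters of $\pi_1(\sU,x_0)$, so each of them lies in the span of the branches of $v$. The first summand is invariant. Hence $\sM$ has a trivial composition factor. By Lemma~\ref{lem:factor}, $\rho_a$ is a square in $\C(Z)$, and Lemma~\ref{lem:square} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:layer} to the potential in Proposition~\ref{prop:qd}. Its density is the constant $1$.
\end{proof}

For layers the condition is also sufficient.

\begin{cor} \label{cor:iff}
Let $a_1,\ldots,a_N \in \Omega \setminus Z$ be distinct, and let $h_j$ be a multipole at $a_j$. Then $h_1 + \cdots + h_N$ is a rational layer potential on $M$ if and only if every $\abs{x-a_j}$ is rational on $M$.
\end{cor}

\begin{proof}
Necessity is Theorem~\ref{thm:layer}. Conversely, suppose that the distances are rational on $M$, and let $u = \sum h_j$. By Lemma~\ref{lem:square}, $u$ and its first derivatives restrict to rational functions on $Z^\nu$ that are regular on $M$. The function $u$ is harmonic near $\R^n \setminus \Omega$ and tends to zero at infinity. Green's formula writes it as a double layer with density $u$ plus a single layer with density $\partial u/\partial \nu$. Since $\nu_i \, d\sigma = \pm \omega_i$ on $M$, this representation has the form \eqref{eq:layer}.
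\end{proof}

\section{The equation of the boundary} \label{sec:eq}

In this section we prove Theorem~\ref{thm:degree}. We lift $Z$ to the variety on which all the distances are defined, and we show that the lift is cut out by one equation. The tool is the parafactoriality of complete intersections \cite[Exp.~XI, 3.13]{SGA2}, in the following form.

\begin{thm}[Grothendieck] \label{thm:groth}
On a normal variety that is locally a complete intersection, a Weil divisor that is Cartier outside a closed set of codimension at least $4$ is Cartier.
\end{thm}

Put $A_0 = I$, and let $A_1,\ldots,A_N$ correspond to $a_1,\ldots,a_N$. These are real null vectors. Any three of them are linearly independent. Four of them are dependent exactly when the corresponding points of $\R^n \cup \{\infty\}$ lie on a circle. So general position means that any four of $A_0,\ldots,A_N$ are linearly independent.

Let $\widehat{Q} \subset \C^{n+2}$ be the affine cone over $Q$, and define
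\[
V = \bigl\{ (X,r_0,\ldots,r_N) \bigm| X \in \widehat{Q}, \ r_j^2 = \ip{A_j}{X} \text{ for } j=0,\ldots,N \bigr\} .
\]
This is a complete intersection of dimension $n+1$, finite of degree $2^{N+1}$ over $\widehat{Q}$. We grade its coordinate ring by $\deg X = 2$ and $\deg r_j = 1$.

\begin{lemma} \label{lem:cartier}
The variety $V$ is normal and irreducible. Every homogeneous prime divisor of $V$ that is invariant under complex conjugation is defined by a single real homogeneous equation.
\end{lemma}

\begin{proof}
Take a point of $V$ with $X \neq 0$, and let $J = \{ j \mid r_j = 0 \}$. Then $X$ is orthogonal to the span $L$ of the $A_j$ with $j \in J$. By the Jacobian criterion, the point is singular only if $X$ and these $A_j$ are linearly dependent. If $\abs{J} \geq 2$, then $L$ is the complexification of a Lorentzian subspace, so it is nondegenerate and $X \notin L$. This leaves two possibilities.

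In the first, the $A_j$ with $j \in J$ are dependent. Then $\dim L \geq 4$, and $X$ is a null vector in the nondegenerate space $L^\perp$, whose dimension is at most $n-2$. Such points form a set of dimension at most $n-3$, hence of codimension at least $4$.

In the second, $J = \{j\}$ and $X$ is a multiple of $A_j$. Such points form curves, which have codimension $n$.

The vertex has codimension $n+1 \geq 4$. So $V$ is normal by Serre's criterion. It is connected because it is a cone, and therefore irreducible.

Let $H$ be a divisor as in the statement. If $n \geq 5$, it is Cartier outside a set of codimension at least $4$. If $n=3$, we must still check that it is Cartier along the curves above.

A real Lorentz transformation exchanges the roles of $A_0$ and any other $A_j$, so it is enough to treat $j \geq 1$. We may assume $a_j = 0$. The part of $V$ where $r_0 \neq 0$ is the product of $\C^*$ with the slice $r_0=1$, which is
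\[
\bigl\{ (x,r_1,\ldots,r_N) \bigm| r_i^2 = \rho_{a_i}(x) \text{ for } i=1,\ldots,N \bigr\} .
\]
The curves meet the slice at the points $x = 0$, $r_i = \pm \abs{a_i}$, all of which are real. Near each of them the slice is the ordinary double point $r_j^2 = x_1^2+x_2^2+x_3^2$, with its standard conjugation.

The local class group of this singularity is infinite cyclic, generated by the plane $r_j = x_1$, $x_2 = i x_3$. The sum of this plane and its conjugate is the divisor of $r_j - x_1$. So conjugation acts on the group by $-1$. The class of $H$ is invariant, hence zero, and $H$ is Cartier along the curves.

By Theorem~\ref{thm:groth}, $H$ is Cartier at the vertex. Its ideal is homogeneous, so by the graded Nakayama lemma it has a single homogeneous generator. The generator is unique up to a constant factor, and so it can be chosen real.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
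By Theorem~\ref{thm:main} there are real rational functions $\varrho_j$ on $Z$ with $\varrho_j^2 = \rho_{a_j}$. Let $H \subset V$ be the closure of the set of points
\[
\bigl( \lambda^2 (x, x \cdot x, 1), \ \lambda, \ \lambda \varrho_1(x), \ldots, \lambda \varrho_N(x) \bigr) , \qquad x \in Z, \ \lambda \in \C^* .
\]
It is a homogeneous prime divisor, invariant under conjugation. By Lemma~\ref{lem:cartier} it is defined by a real homogeneous element $\widehat{G}$ of some degree $k \geq 1$.

Let $\widehat{Z} \subset \widehat{Q}$ be the cone over the closure of $Z$ in $Q$. The coordinate ring of $\widehat{Q}$ is factorial, since the quadratic form has rank at least $5$. So $\widehat{Z}$ is defined by one form $\widehat{P}(X)$, of some degree $\delta$ in $X$. Setting $X = (x, x\cdot x,1)$ turns $\widehat{P}$ into a constant multiple of $P$. The homogenization $t^{\deg P} P(x/t)$ vanishes on $\widehat{Z}$, so it is divisible by $\widehat{P}$. Hence $\delta \leq \deg P$.

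The group $\{\pm 1\}^N$ acts on $V$ by changing the signs of $r_1,\ldots,r_N$. No $\varrho_j$ is zero, so the $2^N$ translates of $H$ are distinct. Each has degree $2$ over $\widehat{Z}$, and $V \to \widehat{Q}$ is unramified over a general point of $\widehat{Z}$. So the divisor of $\widehat{P}$ on $V$ is the sum of these translates. Since $V$ is normal and both sides below are homogeneous, there is a constant $c \neq 0$ such that
\[
\widehat{P}(X) = c \prod_{\epsilon \in \{\pm 1\}^N} \widehat{G}(X, r_0, \epsilon_1 r_1, \ldots, \epsilon_N r_N) .
\]
Setting $r_0 = 1$ gives \eqref{eq:norm}. Comparing degrees gives $2 \delta = 2^N k$, and therefore $\deg P \geq \delta \geq 2^{N-1}$.
\end{proof}

\section{Normal boundaries and examples} \label{sec:normal}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
There is at least one node $a$, since $\Omega$ has positive volume. Let $r \in \C(Z)$ satisfy $r^2 = \rho_a$, and let $x_0$ be the homogenizing coordinate on $\bP^n$. The homogeneous coordinate ring of the closure of $Z$ is normal by Serre's criterion. The element $x_0 r$ of its fraction field has degree one, and its square lies in the ring. So it is a linear form.

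Thus $r$ agrees on $Z$ with an affine function $\ell$, and $P$ divides $\rho_a - \ell^2$. This polynomial is not zero, because its quadratic part has rank at least $n-1$. So $M$ is a compact quadric, that is, an ellipsoid.

Choose coordinates in which $\Omega = \{ \sum y_i^2/b_i^2 < 1 \}$. If $\Omega$ is not a ball, we may assume $b_1 > b_2$. Put $\kappa = \sqrt{b_1^2 - b_2^2}$ and apply \eqref{eq:quad} to the harmonic functions $e^{\tau (i y_1 + y_2)}$, $\tau \in \R$. The integral of $e^{\xi \cdot y}$ over the unit ball depends only on $\xi \cdot \xi$. Therefore
\[
\int_\Omega e^{\tau (i y_1 + y_2)} \, dy = b_1 \cdots b_n \int_{\abs{y} < 1} e^{i \kappa \tau y_1} \, dy .
\]
This function of $\tau$ is not identically zero, and it tends to zero as $\tau \to \pm \infty$. By \eqref{eq:quad} it is a finite sum of polynomials times exponentials. No nonzero sum of that kind tends to zero in both directions. So $\Omega$ is a ball.
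\end{proof}

\begin{example}
The parity of $n$ matters. Place equal small discs so that they form a connected chain with slight overlaps and with centers in general position. Partial balayage of the corresponding point masses gives a planar quadrature domain with $N$ simple nodes~\cite{Sakai}, and its boundary has degree $2N$ by~\cite{Gustafsson}. For $N \geq 5$ this is less than $2^{N-1}$. In even dimensions $n \geq 4$ our proof breaks down at the first step, since $\abs{x-y}^{2-n}$ is rational and no square root appears.
\end{example}

\begin{example} \label{ex:multi}
For layers the exponential order in Theorem~\ref{thm:degree} is correct. Let $a_1,\ldots,a_N \in \R^n$ be in general position, and let $M$ be the convex hypersurface
\[
\abs{x-a_1} + \cdots + \abs{x-a_N} = c ,
\]
with $c$ large and generic. The left side takes $2^N$ distinct values under the sign changes, so it generates the extension of $\C(x)$ obtained by adjoining all the distances. Hence each distance is a rational function of $x$ and of the left side, and for generic $c$ it is rational on $M$.

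By Corollary~\ref{cor:iff}, every sum of multipoles at the $a_j$ is a rational layer potential on $M$. The proof of Theorem~\ref{thm:degree} used only the rationality of the distances, so $\deg P \geq 2^{N-1}$. The product over all sign changes shows that $\deg P \leq 2^N$.

For $N=2$ this hypersurface is a prolate spheroid, which is not a quadrature domain by the proof of Corollary~\ref{cor:normal}. So the condition in Theorem~\ref{thm:main} is not sufficient for Lebesgue measure. To exclude all algebraic quadrature domains other than balls, one would have to use the specific form $\omega_1$ in Proposition~\ref{prop:qd}, and not only the fact that it is rational.
\end{example}

\end{document}
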